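# Optimal photon cost of Fock state generation with weak Kerr nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cavity whose Kerr nonlinearity $U$ lies far below its loss rate $\kappa$ can be driven into a Fock state by displaced-frame photon blockade. Reaching infidelity $\epsilon$ in this way takes $N\sim(\kappa/U\epsilon)^2$ intracavity photons. We give a deterministic protocol that needs only $N\sim(\kappa/U)^{3/2}\epsilon^{-3/2-\delta}$, for any $\delta>0$, and uses no two-photon drive. It lets the cavity squeeze and then unsqueeze itself, and it prepares any Fock state or finite superposition of Fock states. We prove that the exponent $3/2$ is optimal among all linearly driven protocols. We also determine how a two-photon drive lowers the cost, down to an ultimate limit $N\sim\kappa/U\epsilon$ that is attained for single photons.

## I. Introduction

Fock states are a basic resource for photonic quantum information, and they are hard to make in weakly nonlinear devices. Conventional photon blockade [1] needs a nonlinearity $U$ larger than the loss rate $\kappa$. Unconventional blockade [2] avoids this requirement, but its states are essentially Gaussian [3].

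Lingenfelter, Roberts and Clerk [4], building on Ref. [5], showed that $U\ll\kappa$ is no obstacle in principle. They displace the cavity to an amplitude $\sqrt N$ and cancel the resulting squeezing with a two-photon drive. This leaves the nonlinear drive

$$h_\varphi=e^{i\varphi}a^\dagger(a^\dagger a-r)+\text{h.c.},\tag{1}$$

with strength $2U\sqrt N$, which cannot raise the photon number past the integer $r$. Loss during a $\pi$ pulse gives an infidelity $\epsilon\sim\kappa/(U\sqrt N)$. They identify the resulting cost, $N\sim(\kappa/U\epsilon)^2$, as the main obstacle for optical cavities. Yuan *et al.* [6] extended the scheme to universal control and removed the two-photon drive, but their operations also run at the rate $U\sqrt N$. The same scale $\kappa\sim U\sqrt N$ governs Wigner negativity in undriven Kerr evolution [7].

In this work we lower this cost and find the best possible exponent. Let $N_{\min}$ be the smallest peak mean photon number with which a one-photon drive can prepare a given Fock state to a small infidelity $\epsilon$. We show that for every $\delta>0$,

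$$c\left(\frac{\kappa}{U\epsilon}\right)^{3/2}\le N_{\min}\le C_\delta\,\epsilon^{-\delta}\left(\frac{\kappa}{U\epsilon}\right)^{3/2}.\tag{2}$$

Both bounds hold for the full master equation, with loss and nonlinearity acting at all times.

Several ingredients have precedents. The closest is the cubic phase gate of Yanagimoto *et al.* [8], who place a displaced Kerr medium between two ideal external squeezers. Using scaling arguments and numerics, they found a single-gate error equivalent to $N^{-2/3}$. The displacement phases $\pm\pi/4$ used below come from Ref. [6], where they are alternated quickly so that no squeezing builds up. Squeezing by a displaced weak-Kerr cavity has been demonstrated [9], and squeezing is a known way to amplify Kerr [10,11] and mechanical [12,13] nonlinearities. What is new here is a Fock state protocol that reaches the $N^{-2/3}$ error scaling with a bounded linear drive alone, and a lower bound on all protocols that matches it.

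## II. Results

**Model and resources.** We use the model of Ref. [4], with $n=a^\dagger a$ and $0<U\le\kappa$:

$$\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho,\qquad H=Ua^{\dagger2}a^2+\Delta n+(\Lambda_1a^\dagger+\Lambda_2a^{\dagger2}+\text{h.c.}).\tag{3}$$

Here $\mathcal D[a]\rho=a\rho a^\dagger-\{n,\rho\}/2$. A *protocol* is a choice of piecewise continuous $\Delta(t)$, $\Lambda_1(t)$, $\Lambda_2(t)$ on an interval $[0,T]$, applied to the vacuum. A time-dependent $\Delta$ is a chirp of the drive frequency.

The target is any state $|\chi\rangle=\sum_{m=0}^r\chi_m|m\rangle$ with $r\ge1$ and $\chi_r\ne0$. The infidelity is $\epsilon=1-\langle\chi|\rho(T)|\chi\rangle$. The symbols $c$ and $C$ denote positive constants that may change from line to line. They depend only on the target and on an integer $k$ introduced below. We write $X\asymp Y$ for $cY\le X\le CY$.

A protocol has *photon budget* $N\ge1$ if $\Pr[n>N]\le p_0$ at all times. The constant $p_0$ is fixed by the target in Eq. (21), and equals $1/480$ for $|1\rangle$. By Markov's inequality, a protocol with $\langle n\rangle\le N$ has budget $N/p_0$. Our lower bounds therefore also hold when $N$ is the peak mean photon number.

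Given a bound $|\Lambda_2(t)|\le\Lambda$, define

$$g=UN+\Lambda,\qquad \eta=\frac{\kappa}{(U^2Ng)^{1/3}}.\tag{4}$$

The rate $g$ sets how fast the cavity can be squeezed. Without a two-photon drive, $\eta=\kappa/(UN^{2/3})$.

**Basic mechanism: a squeezing echo.** Let $x_\theta=(e^{-i\theta}a+e^{i\theta}a^\dagger)/\sqrt2$ and $p_\theta=x_{\theta+\pi/2}$. Around a displacement $\alpha$, the Kerr term contains the squeezing interaction $U\alpha^2a^{\dagger2}+\text{h.c.}$ Instead of cancelling this interaction, we let it act.

First hold the cavity at $\alpha=Ae^{i(\theta+\pi/4)}$. The quadrature $x_\theta$ is then stretched by an exponentially growing factor $\lambda(t)$. Next hold it at $\alpha=Ae^{i(\theta-\pi/4)}$ for the same time. This flips the sign of $\alpha^2$ and undoes the stretching.

The leading cubic term, $UA\lambda^3x_\theta^3$, has the same sign in both halves, so it survives the echo. With a suitable linear term added, the echo approximates the gate

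$$G_\theta(\gamma)=e^{-i\gamma Q(x_\theta)},\qquad Q(x)=x^3-\tfrac32(r+1)x.\tag{5}$$

Stretching enhances the cubic term by $\lambda^3$ and the decoherence rate only by $\lambda^2$. Both act mainly during a time $\sim1/g$ around the peak. An angle $\gamma\sim1$ thus needs a peak stretch of order

$$\lambda_*=\left(\frac{g}{U\sqrt N}\right)^{1/3},\tag{6}$$

and incurs a loss error of order $\kappa\lambda_*^2/g=\eta$.

**Photon blockade from two cubic gates.** Normal ordering gives

$$Q(x_\theta)=2^{-3/2}\left[e^{3i\theta}a^{\dagger3}+3e^{i\theta}a^\dagger(n-r)+\text{h.c.}\right].$$

The $a^{\dagger3}$ terms cancel between two quadratures $60^\circ$ apart, so

$$h_\varphi=(2/3)^{3/2}\left[Q(x_{\varphi+\pi/6})+Q(x_{\varphi-\pi/6})\right].\tag{7}$$

Alternating echoes along these two directions therefore rebuilds the blockade Hamiltonian (1).

**Protocol overview.** The protocol is constructed in three steps.

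1. **Blockade pulses.** Write $|\chi\rangle$, up to a phase, as a finite product of pulses $e^{-i\tau h_\varphi}$ acting on $|0\rangle$. For $|1\rangle$, one pulse with $\tau=\pi/2$ suffices.
2. **Splitting.** Divide each pulse into $M$ equal steps. Replace each step by a product formula of order $2k$ for the two terms of Eq. (7).
3. **Echoes.** Realize each resulting gate $G_\theta(\gamma)$ by one echo, using the drives of Eq. (15).

Every echo starts and ends with no displacement and no squeezing. The target is thus produced in the undisplaced frame, and no instantaneous operations are assumed.

**Performance in the presence of loss.** The following statement is proved in Methods.

*Result 1. Fix $k\ge1$, and let $0\le\Lambda\le\kappa N$. There is a protocol with photon budget $N$, with $|\Lambda_2|\le\Lambda$, $|\Lambda_1|\le Cg\sqrt N$ and $|\Delta|\le UN$, and with*

$$\epsilon\le C\,\eta^{3k/(3k+1)}.\tag{8}$$

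*For $\Lambda=0$, it also satisfies $\langle n\rangle\le N$ at all times.*

Setting $\Lambda=0$ gives the upper bound in Eq. (2), with $\delta=1/(2k)$.

The scaling with input power $P\propto|\Lambda_1|^2$ improves as well. At fixed $U$ and $\kappa$ we have $P\propto N^3$, so $\epsilon$ decays with an exponent arbitrarily close to that of $P^{-2/9}$. Reference [6] obtains $P^{-2/15}$ with a one-photon drive, and $P^{-1/6}$ when a two-photon drive is supplied at no cost.

**A limit on all protocols.** The next statement places no restriction on the duration, on $\Lambda_1$ or on $\Delta$. It therefore also covers adiabatic schemes and schemes that use the cavity loss to stabilize the target.

*Result 2. Every protocol with photon budget $N$ and $|\Lambda_2|\le\Lambda$ satisfies*

$$\epsilon\ge c\min\{1,\eta\}\qquad\text{and}\qquad\epsilon\ge c\min\left\{1,\frac{\kappa}{UN}\right\}.\tag{9}$$

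*If in addition $\langle n\rangle-|\langle a\rangle|^2\le N_{\rm f}$ at all times, then*

$$\epsilon\ge c\min\left\{1,\frac{\kappa}{U\sqrt{NN_{\rm f}}}\right\}.\tag{10}$$

The proof rests on one observation. Near a displaced and squeezed copy of the target, loss can only reduce the largest eigenvalue of $\rho$. Decoherence suffered during the final approach to the target is therefore permanent.

Equations (8) and (9) determine the optimal exponent for all $0\le\Lambda\le\kappa N$, and they give Eq. (2). A two-photon drive of the size used in Ref. [4], $\Lambda\sim UN$, changes $\eta$ only by a constant factor. Equation (10) explains the earlier scaling: with bounded fluctuations, $\epsilon\sim\kappa/(U\sqrt N)$ is the best possible.

**Strong two-photon drives.** At $\Lambda=\kappa N$, Result 1 gives $N\sim(\kappa/U)\epsilon^{-3/2-\delta}$. This already has the best dependence on $\kappa/U$ that Eq. (9) allows. With an unrestricted drive, the second bound in Eq. (9) is reached up to a constant (Appendix A).

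*Result 3. For the target $|1\rangle$ and unrestricted drive amplitudes, there is a protocol with photon budget $N$ and $\epsilon\le C\kappa/(UN)$.*

The table compares the costs in terms of $K=\kappa/(U\epsilon)$. Constants are omitted, as are factors $\epsilon^{-\delta}$ in the second row.

| Scheme | Photons $N$ | Peak $\Lambda_1/U$ | Peak $\Lambda_2/U$ |
|---|---|---|---|
| Ref. [4] | $K^2$ | $K^3$ | $K^2$ |
| Result 1 with $\Lambda=0$ | $K^{3/2}$ (optimal) | $K^{9/4}$ | $0$ |
| Result 3 | $K$ (optimal) | unrestricted | unrestricted |

**Impact of drive-amplitude errors.** Take $\Lambda=0$, and suppose $\Lambda_1(t)$ is wrong by at most $\xi UN^{3/2}$, so that $\xi$ is a relative error. The infidelity bound then grows by at most $C\xi^2M^{4/3}N^{4/3}$ (see Methods). At fixed infidelity, the tolerable error scales as $\xi\sim U/\kappa$.

In Ref. [4], the same relative error shifts the blockade parameter $r$ by about $2N\xi$. That scheme therefore needs the tighter calibration $\xi\sim(U/\kappa)^2$.

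## III. Discussion

The squeezing that accompanies a large displacement is a useful resource for photon blockade. Exploiting it removes the two-photon drive, and it improves the scaling of the photon number, the drive power and the amplitude tolerance together. For the value $U/\kappa=10^{-8}$ quoted in Ref. [4] for silicon resonators, the scale $(\kappa/U)^2=10^{16}$ becomes $(\kappa/U)^{3/2}=10^{12}$.

The price is strong transient squeezing, $\lambda_*^2=N^{1/3}$ for $\Lambda=0$. By Eq. (10), fluctuations of this order are unavoidable at the optimum. The squeezing is generated and removed inside the cavity, and its degradation by loss is included in Eq. (8).

The exponent has a counterpart in the quantum-classical transition, where the threshold diffusion strength is $D\sim\hbar^{4/3}$ [14]. Substituting $\hbar\to1/N$ and $D\to\kappa/(UN^2)$ gives $\kappa\sim UN^{2/3}$. Our proofs do not use this analogy.

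The results are scaling laws within Eq. (3). We have not optimized the constants or located the value of $\kappa/U$ at which the echo overtakes Ref. [4]. Two-photon absorption, dephasing and counter-rotating terms lie outside the model. The lower bound does not cover measurements, ancillas or engineered reservoirs. For $\Lambda>0$, our protocols are shown to respect the photon budget, but we do not bound their mean photon number.

Two questions remain open: whether the factor $\epsilon^{-\delta}$ in Eq. (2) can be removed, and what the optimal $\epsilon$ dependence is for finite $\Lambda>\kappa N$.

## IV. Materials and Methods

**Displaced and squeezed frame.** The Kerr term commutes with $n$, and the drives are at most quadratic. All moments of $n$ therefore stay finite at finite times, which justifies the manipulations of unbounded operators below.

For a path $\alpha(t)$, define

$$\begin{aligned}\tilde\Delta&=\Delta+4U|\alpha|^2,\qquad \tilde\Lambda_2=\Lambda_2+U\alpha^2,\\ \tilde\Lambda_1&=\Lambda_1+\Delta\alpha+2\alpha^*\Lambda_2+2U|\alpha|^2\alpha-i\kappa\alpha/2-i\dot\alpha.\end{aligned}\tag{11}$$

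These are the displaced-frame parameters of Ref. [4], with the extra term $-i\dot\alpha$ for a moving frame. Let the unitary $S(t)$ solve

$$i\dot S=[\tilde\Delta n+(\tilde\Lambda_2a^{\dagger2}+\text{h.c.})]S,$$

and put $W=e^{\alpha a^\dagger-\alpha^*a}S$. Then $W^\dagger aW=\alpha+b$, where

$$b=ua+va^\dagger,\qquad |u|^2-|v|^2=1,\qquad \dot b=-i\tilde\Delta b-2i\tilde\Lambda_2b^\dagger.\tag{12}$$

The state $\rho'=W^\dagger\rho W$ obeys, without approximation,

$$\dot\rho'=-i[H',\rho']+\kappa\mathcal D[b]\rho',\qquad H'=Ub^{\dagger2}b^2+(2U\alpha b^{\dagger2}b+\tilde\Lambda_1b^\dagger+\text{h.c.}).\tag{13}$$

The stretch is $\lambda=|u|+|v|\ge1$. By Eq. (12), $|u|$ changes at a rate of at most $2|\tilde\Lambda_2||v|$, and $|v|$ at a rate of at most $2|\tilde\Lambda_2||u|$. Hence

$$|\dot\lambda|\le2|\tilde\Lambda_2|\lambda.\tag{14}$$

**The echo gate.** An echo consists of two identical lobes of a real envelope $A(t)$. In each lobe, $A$ rises from $0$ to $\sqrt N/2$ along a $\sin^2$ ramp of duration $1/g$. It stays there for a time $t_p$ and returns to $0$ along the reversed ramp. We set $\alpha=Ae^{i(\theta\pm\pi/4)}$, with the upper sign in the first lobe, and apply

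$$\begin{aligned}\Delta&=-4UA^2,\qquad\Lambda_2=(\Lambda/N)\alpha^2,\\ \Lambda_1&=i\dot\alpha+\frac{i\kappa}{2}\alpha+2\Big(U-\frac\Lambda N\Big)A^2\alpha-\frac{3(r+1)}{2\sqrt2}e^{i\theta}UA\lambda^2.\end{aligned}\tag{15}$$

These controls are continuous, because $A$ and $\dot A$ vanish at the ends of each lobe. They give $\tilde\Delta=0$ and $\tilde\Lambda_2=\pm ie^{2i\theta}gA^2/N$, and $\tilde\Lambda_1$ equals the last term of $\Lambda_1$. Starting from $S=1$, the solution of Eq. (12) is

$$b=\frac{e^{i\theta}}{\sqrt2}\Big(\lambda x_\theta+\frac{ip_\theta}{\lambda}\Big),\qquad\frac{\dot\lambda}{\lambda}=\pm\frac{2gA^2}{N}.$$

The stretch rises to $\lambda_{\rm m}=\exp(gt_p/2+3/8)$ and returns to $1$. At the end of the echo, $W=1$.

Substituting $b$ into Eq. (13) gives

$$H'=UA\lambda^3Q(x_\theta)+R.\tag{16}$$

The remainder $R$ consists of the quartic term and of the cubic terms that contain $p_\theta$. It is a polynomial of degree four in $x_\theta,p_\theta$, with coefficients at most $CU(\sqrt N\lambda+\lambda^4)$.

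The first term of Eq. (16) generates $G_\theta(\gamma)$ with $\gamma=\int UA\lambda^3dt$. The stretch varies exponentially at rate $g/2$ on the plateaus, and by a bounded factor on the ramps. Therefore

$$\int\lambda^jdt\asymp\frac{\lambda_{\rm m}^j}{g}\quad(j=1,\dots,4),\qquad\gamma\asymp\Big(\frac{\lambda_{\rm m}}{\lambda_*}\Big)^3.\tag{17}$$

The angle is continuous and unbounded in $t_p$, so every $\gamma\ge C\lambda_*^{-3}$ can be realized. Negative angles follow from $\theta\to\theta+\pi$, since $Q$ is odd.

**Pulse decomposition and product formula.** The operators $h_\varphi$ preserve $\mathcal H_r=\mathrm{span}\{|0\rangle,\dots,|r\rangle\}$. Reference [6] shows that $h_0$ and $h_{\pi/2}$ generate $\mathfrak{su}(r+1)$ on this space. We include a short check.

The complexified Lie algebra contains $J=a^\dagger(r-n)$ and $J^\dagger$. Here $J$ is a combination of the operators $|m\rangle\langle m-1|$, $1\le m\le r$, with nonzero coefficients. These operators are eigenvectors of $\mathrm{ad}[J,J^\dagger]$ with the distinct eigenvalues $4r+4-6m$. Each of them, and each adjoint, thus lies in the algebra, and together they generate $\mathfrak{sl}(r+1)$.

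Every element of a connected Lie group is a finite product of exponentials of real multiples of generators of its Lie algebra [15]. This justifies step 1 of the protocol.

For step 2 we use Suzuki's theorem [16]. For every $k$, there is a finite product $F(t)=\prod_je^{-itc_jX_{\sigma_j}}$, with real $c_j\ne0$ and $\sigma_j=\pm$, that agrees with $e^{-it(X_++X_-)}$ through order $t^{2k}$ as a formal power series. We take $X_\pm$ to be the two terms of Eq. (7).

These operators are unbounded, so the remainder needs an argument. A gate $G_\theta(\gamma)$ fixes $x_\theta$ and maps $p_\theta$ to $p_\theta-\gamma Q'(x_\theta)$. It therefore maps polynomials in $x,p$ to polynomials, and we obtain the following bound.

*Moment bound.* Apply a bounded number of gates with bounded angles to a unit vector in $\mathcal H_r$, and insert fixed polynomials in $x,p$ anywhere in the product. The norm of the resulting vector is bounded by a constant.

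In particular, for a unit vector $\phi\in\mathcal H_r$, the derivatives of $F(t)\phi$ up to order $2k+1$ are bounded for bounded $t$. Taylor's theorem then gives

$$\|F(t)\phi-e^{-ith_\varphi}\phi\|\le C|t|^{2k+1}.\tag{18}$$

**Infidelity bound in Result 1.** We may assume that $\eta$ is below a small constant. Otherwise Eq. (8) holds for a large $C$ with no driving at all. From Eqs. (4) and (6), together with $U\le\kappa$ and $g\le2\kappa N$,

$$\frac{\kappa\lambda_*^2}{g}=\eta,\qquad\lambda_*^{-4}=\frac{U^2N}{\kappa g}\eta\le\eta,\qquad\frac{\lambda_*^2}{N}=\frac{g}{\kappa N}\eta\le2\eta.\tag{19}$$

Choose $M=\lceil\eta^{-3/(12k+4)}\rceil$. The protocol has at most $CM$ echoes, each with $|\gamma|\asymp1/M$. These angles can be realized, since $1/M\ge\eta^{3/16}/2$ while $\lambda_*^{-3}\le\eta^{3/4}$. By Eq. (17), $\lambda_{\rm m}\asymp\lambda_*M^{-1/3}$. The stated drive bounds follow from Eq. (15), because $\lambda_*\ge1$ implies $\kappa\le g$ and $U\sqrt N\lambda_*^2\le g$.

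We compare $\rho'$ with a pure reference state $\phi(t)$. It starts in $|0\rangle$ and evolves under the first term of Eq. (16). After each product-formula step, we reset it to the state in $\mathcal H_r$ that the exact blockade pulses would have produced. The resets belong to the analysis only. The reference ends in $\chi$ up to a phase, and the moment bound applies to it at all times.

Let $\Pi_\perp=1-|\phi\rangle\langle\phi|$ and $y(t)=\|\Pi_\perp\rho'^{1/2}\|_2$, so that $y^2=1-\langle\phi|\rho'|\phi\rangle$. Between resets,

$$\frac{dy^2}{dt}=i\langle\phi|[R,\rho']|\phi\rangle-\kappa\langle\phi|(\mathcal D[b]\rho')|\phi\rangle\le2y\|R\phi\|+\kappa\|b^\dagger b\phi\|.$$

For the first term we used $\langle\phi|[R,\rho']|\phi\rangle=2i\,\mathrm{Im}\langle\phi|R\Pi_\perp\rho'|\phi\rangle$. For the second we dropped $-\kappa\langle\phi|b\rho'b^\dagger|\phi\rangle\le0$.

A reset $\phi\to\phi'$ changes $y$ by at most $\|\phi-\phi'\|$. Define

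$$Y=\sup_ty,\qquad E_{\rm loss}=\kappa\int\|b^\dagger b\phi\|dt,\qquad E_{\rm coh}=\int\|R\phi\|dt+\sum_{\rm resets}\|\phi-\phi'\|.$$

Integrating from $y(0)=0$ gives $Y^2\le E_{\rm loss}+2YE_{\rm coh}$, and hence

$$\epsilon\le Y^2\le2E_{\rm loss}+4E_{\rm coh}^2.\tag{20}$$

The moment bound and Eqs. (17)–(19) give

$$E_{\rm loss}\le CM\frac{\kappa\lambda_{\rm m}^2}{g}\le CM^{1/3}\eta,$$

$$\begin{aligned}E_{\rm coh}&\le CM\frac Ug\big(\sqrt N\lambda_{\rm m}+\lambda_{\rm m}^4\big)+CM^{-2k}\\&\le C\Big(\frac{M^{2/3}}{\lambda_*^2}+\frac{\lambda_*}{\sqrt N}+M^{-2k}\Big)\le C\big(M^{2/3}\sqrt\eta+M^{-2k}\big).\end{aligned}$$

Thus $Y^2\le C(M^{4/3}\eta+M^{-4k})\le C\eta^{3k/(3k+1)}$, which is Eq. (8).

A drive error $\delta\Lambda_1$ adds $\delta\Lambda_1b^\dagger+\text{h.c.}$ to $R$. For $\Lambda=0$ and $|\delta\Lambda_1|\le\xi UN^{3/2}$, this increases $E_{\rm coh}$ by at most $C\xi M\sqrt N\lambda_{\rm m}\le C\xi M^{2/3}N^{2/3}$. Equation (20) then gives the tolerance quoted in Results.

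**Photon number in Result 1.** We have $|\alpha|^2\le N/4$, and by Eq. (19),

$$\|(n-|\alpha|^2)W\phi\|=\|(\alpha^*b+\alpha b^\dagger+b^\dagger b)\phi\|\le C(\sqrt N\lambda+\lambda^2)\le CN\sqrt\eta.$$

The component of $W\phi$ with $n>N/2$ therefore has norm at most $C\sqrt\eta$. For the true state,

$$P_>\equiv\Pr[n>N/2]\le(Y+C\sqrt\eta)^2\le C\eta^{3k/(3k+1)}.$$

This is below $p_0$ for small $\eta$, so the budget is respected.

For $\Lambda=0$ we also bound the mean, which requires control of rare high-energy components. Now $|\Delta|\le UN$ and $|\Lambda_1|\le CUN^{3/2}$. By Young's inequality, there is a constant $C_0$ such that

$$\mathcal E\equiv\langle H\rangle/U+C_0N^2\ge\tfrac12\big(\langle n^2\rangle+N^2\big).$$

Loss contributes

$$-\kappa\big\langle2Ua^{\dagger2}a^2+\Delta n+\tfrac12(\Lambda_1a^\dagger+\text{h.c.})\big\rangle\le C\kappa UN^2$$

to $d\langle H\rangle/dt$. The time dependence of the controls contributes at most $|\dot\Delta|\langle n\rangle+2|\dot\Lambda_1|\langle n\rangle^{1/2}$. Both $\langle n\rangle$ and $N$ are at most $\sqrt{2\mathcal E}$, so

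$$\frac{d\sqrt{\mathcal E}}{dt}\le C\Big(\frac{|\dot\Delta|}{U}+\frac{|\dot\Lambda_1|}{U\sqrt N}+\kappa N\Big).$$

In one echo, $\Delta$ has total variation at most $CUN$, and $\Lambda_1$ at most $CUN^{3/2}$. The duration of the echo is at most $\int\lambda^2dt\le C\eta/\kappa$. Each echo thus raises $\sqrt{\mathcal E}$ by at most $CN$, so $\langle n^2\rangle^{1/2}\le CMN$ throughout. By Cauchy–Schwarz,

$$\langle n\rangle\le\frac N2+\sqrt{P_>\langle n^2\rangle}\le\frac N2+CN\eta^{(6k-3)/(12k+4)}\le N$$

for small $\eta$. This completes the proof of Result 1.

**States near the target.** The vectors $a\chi$, $\chi$ and $a^\dagger\chi$ have highest Fock components $r-1$, $r$ and $r+1$, so they are linearly independent. For $L=z_1a+z_2a^\dagger+z_3$, write $|L|_1=|z_1|+|z_2|+|z_3|$, and define

$$s=\min_{|L|_1=1}\|L\chi\|\in(0,1],\qquad p_0=\frac{s^2}{64(r+2)}.\tag{21}$$

For $\chi=|1\rangle$ one finds $s^2=2/5$. We claim that every vector $\psi$ of finite energy, normalized or not, satisfies

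$$\|\psi-\chi\|\le4\sqrt{p_0}\quad\Longrightarrow\quad\|L\psi\|\ge\frac s2|L|_1\quad\text{for all }L.\tag{22}$$

To see this, let $\Pi$ project onto $\mathcal H_{r+1}$. Then $\Pi L\chi=L\chi$ and $\|\Pi L\|\le\sqrt{r+2}\,|L|_1$. Therefore

$$\|L\psi\|\ge\|\Pi L\psi\|\ge\big(s-\sqrt{r+2}\,\|\psi-\chi\|\big)|L|_1,$$

which gives Eq. (22).

**Proof of Result 2.** Consider any protocol. We may assume $\epsilon<p_0/2$, since the bounds are otherwise immediate.

We fix the frame *backward* from the final time. Take $\alpha(T)=0$ and $S(T)=1$, and let $\alpha(t)$ solve $\tilde\Lambda_1=0$. The solution exists on all of $[0,T]$, because the cubic term in Eq. (11) does not change $|\alpha|$. In this frame the physical lowering operator is $B=\alpha+b$, with $|B|_1=|\alpha|+\lambda$.

Let $f(t)=\langle\chi|\rho'(t)|\chi\rangle$, so that $f(T)=1-\epsilon$. The initial state is pure and is annihilated by $B(0)$. Equation (22) therefore forces $f(0)<1-p_0$. Let $t_0$ be the last time at which $f=1-p_0$. All estimates below refer to $[t_0,T]$, where $f\ge1-p_0$.

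Let $1-q$ be the largest eigenvalue of $\rho'$, with eigenvector $\psi$. Then $q\le1-f\le p_0$, so this eigenvalue is simple. Since $f\le|\langle\chi|\psi\rangle|^2+q$, we can choose the phase of $\psi$ so that $\|\psi-\chi\|\le2\sqrt{p_0}$.

*(i) The budget limits the frame.* Let $\psi_N$ be the projection of $\psi$ onto $B^\dagger B\le N$. The budget gives $(1-q)\|\psi-\psi_N\|^2\le p_0$, so $\|\psi_N-\chi\|\le4\sqrt{p_0}$. Also $\|B\psi_N\|\le\sqrt N$. Equation (22) then yields

$$|\alpha|+\lambda\le2\sqrt N/s.\tag{23}$$

*(ii) Decoherence accumulates.* Let $V=\|(b-\langle b\rangle_\psi)\psi\|^2$. By Eq. (22), $V\ge s^2\lambda^2/4$. The Hamiltonian does not change the eigenvalues of $\rho'$, so

$$\dot q=-\langle\psi|\dot\rho'|\psi\rangle=\kappa\big[(1-q)\langle b^\dagger b\rangle_\psi-\langle\psi|b\rho'b^\dagger|\psi\rangle\big].$$

The part of $b^\dagger\psi$ orthogonal to $\psi$ has squared norm $V+1$, and $\rho'\le q$ on the complement of $\psi$. The last matrix element is thus at most $(1-q)|\langle b\rangle_\psi|^2+q(V+1)$. Since $q\le s^2/192$ and $\lambda\ge1$,

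$$\dot q\ge\kappa[(1-2q)V-q]\ge\kappa s^2\lambda^2/5.$$

As $q(T)\le\epsilon$, integration gives

$$I\equiv\int_{t_0}^T\lambda^2dt\le\frac{5\epsilon}{s^2\kappa}.\tag{24}$$

*(iii) The overlap grows at a limited rate.* Let $\bar\lambda$ be the maximum of $\lambda$ on $[t_0,T]$. By Eqs. (13) and (23),

$$\begin{aligned}\dot f&\le2\|H'\chi\|+\kappa\big(\|b^\dagger\chi\|^2+\|b^\dagger b\chi\|\big)\\&\le C\big(U|\alpha|\lambda^3+U\lambda^4+\kappa\lambda^2\big)\le C\big(U\sqrt N\bar\lambda+\kappa\big)\lambda^2.\end{aligned}$$

The overlap must rise by at least $p_0/2$ between $t_0$ and $T$. With Eq. (24), this implies

$$1\le C\epsilon\big(1+U\sqrt N\bar\lambda/\kappa\big).\tag{25}$$

*(iv) The stretch is limited.* Equation (23) gives $\bar\lambda\le C\sqrt N$. Inserting this in Eq. (25) proves the second bound in Eq. (9).

The physical fluctuations obey

$$\langle n\rangle-|\langle a\rangle|^2\ge(1-q)\|(b-\mathrm{Tr}\,b\rho')\psi\|^2\ge c\lambda^2.$$

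Hence $\bar\lambda\le C\sqrt{N_{\rm f}}$, which proves Eq. (10).

Finally, any stretch must be undone by time $T$. Equation (23) gives $|\tilde\Lambda_2|\le\Lambda+U|\alpha|^2\le Cg$. Since $\lambda(T)=1$, Eqs. (14) and (24) give

$$\bar\lambda^2\le1+CgI\le1+Cg\epsilon/\kappa.$$

We insert this in Eq. (25) and use $U\sqrt N/\kappa=1/(\eta\lambda_*)\le1/\eta$ to obtain

$$1\le C\big[\epsilon+\epsilon/\eta+(\epsilon/\eta)^{3/2}\big].$$

At least one of the three terms in brackets is at least $1/(3C)$. Thus $\epsilon\ge c\min\{1,\eta\}$, which completes the proof.

## Appendix A: Single photons with an unrestricted two-photon drive

Here we prove Result 3, with $r=1$. The stretch is now of order $\sqrt N$, so the quartic term is no longer small. We average it over squeezing directions, in the spirit of Ref. [11], so that it preserves the blockade.

Set $\lambda_0=\beta\sqrt N$, with a small constant $\beta$ fixed below. We may assume that $\kappa/(UN)$ is small. Since $U\le\kappa$, $N$ is then large and $\lambda_0\ge1$.

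With unrestricted drives, Eq. (11) lets us prescribe $\alpha(t)$, $\tilde\Delta$, $\tilde\Lambda_1$ and $\tilde\Lambda_2$ freely. We can also add to $H'$ any Hamiltonian of degree at most two, since it has the same degree in the original frame.

A gate now has three stages. First, move the frame to

$$\alpha=\lambda_0e^{i\theta},\qquad b=\frac{e^{i\theta}}{\sqrt2}\Big(\lambda_0x_\theta+\frac{ip_\theta}{\lambda_0}\Big).$$

Then hold it there, and finally move it back. During the moves we keep $\tilde\Lambda_1=0$ and leave the reference state fixed. The coefficients in Eq. (13) do not depend on the speed of a move. Its contribution to Eq. (20) therefore vanishes as its duration tends to zero.

During the hold, we choose the added linear and quadratic terms so that

$$H'=U\lambda_0^4\Big[\sqrt2\,Q(x_\theta)+\tfrac14\big(x_\theta^4-3x_\theta^2\big)\Big]+R.$$

The coefficients of $R$ are at most $CU\lambda_0^2$. Taking $\alpha=0$ instead, and adding no linear term, removes the term containing $Q$.

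We cycle through $\theta=\pm\pi/6$ with displacement and $\theta=\pi/2$ without it. For these three angles, $\sum e^{2i\theta}=\sum e^{4i\theta}=0$. Hence $\sum x_\theta^2=3(n+\tfrac12)$ and $\sum x_\theta^4=\tfrac34(6n^2+6n+3)$. By Eq. (7), the three leading generators add up to

$$U\lambda_0^4\Big[\tfrac{3\sqrt3}{2}h_0+\tfrac98n(n-1)\Big]+\text{const}.$$

This has the form of the blockade Hamiltonian of Ref. [4], now with strength of order $UN^2$. It maps $|0\rangle$ to $|1\rangle$, up to a phase, in a time of order $1/(U\lambda_0^4)$.

We split this evolution into $M$ first-order steps. Each ideal gate is the exponential of a polynomial in a single quadrature, so the moment bound and the Taylor argument still apply. They give

$$E_{\rm loss}\le\frac{C\kappa}{U\lambda_0^2},\qquad E_{\rm coh}\le C\big(\lambda_0^{-2}+M^{-1}\big),$$

with $C$ independent of $\beta$.

The reference state $W\phi$ has mean photon number at most $C\beta^2N$. We fix $\beta$ so that its probability of $n>N$ is at most $p_0/4$, and we take $M\ge N$. Equation (20) then gives $\epsilon\le Y^2\le C\kappa/(UN)$. For small $\kappa/(UN)$, the true state satisfies

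$$\Pr[n>N]\le\big(Y+\sqrt{p_0}/2\big)^2\le p_0$$

at all times. This proves Result 3.
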